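\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Con}{\mathsf{Con}}
\newcommand{\IS}{I\Sigma_1}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tle}{\trianglelefteq}

\title{On the patterns of consistency strength in a computably enumerable set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every computably enumerable preorder is the order of consistency strength of the assertions $n\in A$ for some computably enumerable set $A$. This answers a question of Hamkins and Stonestrom. We then determine all the preorders that can arise on the Boolean combinations of these assertions. Over a $\Sigma_1$-sound base theory, the only constraints are effectiveness, non-triviality, two laws of propositional logic, and the disjunction property. Over other base theories, the last constraint is replaced by one that depends only on the height of the theory.
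\end{abstract}

\maketitle

\section{Introduction}

The familiar extensions of arithmetic and set theory appear to be linearly ordered by consistency strength. Arbitrary extensions are not. Hamkins \cite{hamkins} emphasized that incomparable strengths already occur among the instances of a single question of the form ``does $n$ belong to $A$?'', where $A$ is a computably enumerable (c.e.) set with a fixed enumeration. Each such set thus induces a preorder on the natural numbers, in which $n$ lies below $m$ if the consistency of $m\in A$ provably implies the consistency of $n\in A$.

Which preorders arise in this way? They must be c.e., since they are defined by the existence of proofs. Hamkins and Stonestrom \cite{hs} proved that every \emph{computable} preorder arises. Their main open question \cite[Question 9]{hs} is whether every c.e.\ preorder does.

In this paper we answer their question, and we solve the corresponding problem for all Boolean combinations of membership assertions. We fix a c.e.\ base theory $T$ that contains $\IS$, either literally or, as with $\mathsf{ZFC}$, through a fixed interpretation. We write $\Box$ for the standard provability predicate of a primitive recursive axiomatization of $T$. Both $\Diamond\varphi$ and $\Con(T+\varphi)$ stand for $\neg\Box\neg\varphi$. Throughout the paper we assume that
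$$U:=T+\Con(T)$$
is consistent; otherwise all sentences have the same strength. A c.e.\ set is always given by a $\Sigma_1$ formula $\alpha(x)$. Our first theorem is the following.

\begin{theorem}\label{preorders}
For every c.e.\ preorder $\tle$ on $\omega$ there is a $\Sigma_1$ formula $\alpha$ such that, for all $n$ and $m$,
$$n\tle m\quad\text{if and only if}\quad T\vdash\Con(T+\alpha(m))\rightarrow\Con(T+\alpha(n)).$$
When $n\tle m$, the implication is already provable in $\IS$.
\end{theorem}

Two classical results lie close to this theorem. The first, due to Montagna and Sorbi \cite{ms} and generalized by Andrews and Sorbi \cite{as}, is that provable implication between $\Sigma_1$ sentences is a universal c.e.\ preorder. The second is the Friedman--Goldfarb--Harrington (FGH) theorem, by which every $\Sigma_1$ sentence is equivalent over $U$ to a provability statement; see \cite{visser}. The first assertion of Theorem \ref{preorders} can also be obtained by applying the former result to $U$ and then using a uniform version of the latter. That route treats the assertions $\alpha(n)$ one at a time and does not prescribe the strength of their conjunctions or negations. We will prove a form of the FGH theorem that treats all Boolean combinations at once.

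Hamkins and Stonestrom point out that the equivalence in Theorem \ref{preorders} cannot in general be proved in the base theory, since strength becomes trivial in a model of $\neg\Con(T)$. We identify exactly the assumption that is missing.

\begin{theorem}\label{formal}
For every $\Sigma_1$ formula $\rho(x,y)$ there is a $\Sigma_1$ formula $\alpha$ such that $\IS$ proves the following. If $\rho$ defines a preorder other than $\omega\times\omega$, then $\Con(U)$ is equivalent to
$$\forall n,m\,\Big(\rho(n,m)\leftrightarrow\Box\big(\Diamond\alpha(m)\rightarrow\Diamond\alpha(n)\big)\Big).$$
\end{theorem}

We turn to Boolean combinations. Let $\BB$ be the Boolean algebra of clopen subsets of $\mathcal P(\omega)$, with least element $\bot$ and greatest element $\top$. It is freely generated by the sets $p_n:=\{X:n\in X\}$, so its elements are propositional formulas up to logical equivalence. For $F\in\BB$, let $F^\alpha$ be the sentence that results from substituting $\alpha(n)$ for each $p_n$. We write
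$$F\leq_\alpha G\quad\text{if}\quad T\vdash\Con(T+G^\alpha)\rightarrow\Con(T+F^\alpha).$$
A preorder on $\BB$ is \emph{realized} over $T$ if it equals $\leq_\alpha$ for some $\Sigma_1$ formula $\alpha$.

\begin{definition}
A \emph{pattern} is a c.e.\ preorder $\preceq$ on $\BB$ such that\\
(P1) if $G\subseteq F$, then $F\preceq G$,\\
(P2) if $F\preceq G$ and $F\preceq H$, then $F\preceq G\cup H$, and\\
(P3) $\bot\not\preceq\top$.\\
A pattern is \emph{prime} if, for all $k\geq 1$,\\
(P4) if $\bot\preceq\neg p_{n_1}\cap\dots\cap\neg p_{n_k}$, then $\bot\preceq\neg p_{n_i}$ for some $i$.
\end{definition}

Here $\bot$ has the greatest strength, and (P4) is the disjunction property for $\Sigma_1$ sentences. Our main theorem says that consistency strength obeys no further laws.

\begin{theorem}\label{sound}
Suppose that $T$ is $\Sigma_1$-sound. A preorder on $\BB$ is realized over $T$ if and only if it is a prime pattern.
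\end{theorem}

In particular, one can prescribe simultaneously the set, the order of implication, and the order of strength.

\begin{corollary}\label{triples}
Suppose that $T$ is $\Sigma_1$-sound. Let $A\subseteq\omega$, and let $\sqsubseteq$ and $\tle$ be c.e.\ preorders on $\omega$. The following are equivalent.\\
(i) Some $\Sigma_1$ definition $\alpha$ of $A$ satisfies, for all $n$ and $m$,
$$n\sqsubseteq m\iff T\vdash\alpha(m)\rightarrow\alpha(n),\qquad n\tle m\iff p_n\leq_\alpha p_m.$$
(ii) The relation $\sqsubseteq$ is contained in $\tle$, and $A$ is either empty or the set of all $\sqsubseteq$-least elements.
\end{corollary}

Without $\Sigma_1$-soundness, (P4) can fail, but it does not follow that every pattern is realized. The \emph{height} of $T$ is the supremum $h(T)\leq\infty$ of the numbers $k$ such that $T+\Diamond^k\top$ is consistent. Our standing assumption says that $h(T)\geq1$. We match the height with an invariant of patterns.

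\begin{definition}\label{depth}
A set $P\subseteq\mathcal P(\omega)$ \emph{respects} a relation $R\subseteq\BB\times\BB$ if, for all $(F,G)\in R$,
$$P\cap F=\emptyset\quad\text{implies}\quad P\cap G=\emptyset.$$
Write $P\rightsquigarrow Q$ if $Q\subseteq P$ and some member of $P$ is a subset of every member of $Q$. The \emph{depth} of a pattern is the supremum of the numbers $k$ for which there is a chain $P_1\rightsquigarrow\dots\rightsquigarrow P_k$ of non-empty sets that respect it.
\end{definition}

\begin{theorem}\label{unsound}
Suppose that $T$ is not $\Sigma_1$-sound. A preorder on $\BB$ is realized over $T$ if and only if it is a pattern of depth at least $h(T)$.
\end{theorem}

\begin{corollary}\label{invariant}
Two base theories realize the same preorders on $\BB$ if and only if either both are $\Sigma_1$-sound, or neither is and they have the same height.
\end{corollary}

The same division of theories appears in Shavrukov's description \cite{shavrukov} of the c.e.\ subalgebras of diagonalizable algebras, which is the closest earlier classification; see also Zambella \cite{zambella}. Shavrukov's theorem allows arbitrary nesting of $\Box$, but it does not require the generators to be $\Sigma_1$. That requirement is the source of (P4) and of the notion of depth. Our constructions use the device, familiar from Mostowski \cite{mostowski}, Kripke \cite{kripke}, and Solovay \cite{solovay}, of waiting for a proof and then acting so as to falsify its conclusion.

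\section{The consistency statements can be prescribed}

In this section we prove the simultaneous form of the FGH theorem. Given a suitable enumeration of elements of $\BB$, we find a formula $\alpha$ such that, provably in $U$, the refutable combinations $F^\alpha$ are exactly the enumerated ones.

We identify $m$ with $\{0,\dots,m-1\}$. Let $\BB_m$ consist of those $F\in\BB$ for which membership of $X$ in $F$ depends only on $X\cap m$. We code $F$ by the least such $m$ together with the list of subsets of $m$ that belong to $F$, and we take $F^\alpha$ to be the corresponding disjunctive normal form. The Boolean operations, inclusion, and membership of a finite set in $F$ are then primitive recursive. Every non-empty $F$ has a finite member.

We use the following standard facts; see \cite{hp}. The theory $\IS$ proves the derivability conditions and formalized $\Sigma_1$-completeness. Moreover, for each formula $\alpha$, it verifies that for all $m$ and all $F\in\BB_m$ the theory $T$ proves
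\begin{equation}\label{eval}\tag{$\dagger$}
\text{for every finite $X$, if $\forall x<m\,(\alpha(x)\leftrightarrow x\in X)$, then $F^\alpha\leftrightarrow X\in F$.}
\end{equation}
Variables that occur free under $\Box$ stand for their numerals.

\begin{definition}
A \emph{schedule} is a primitive recursive sequence of pairs $(K_s,B_s)$, with $K_s\in\BB$ and $B_s$ a finite set, such that $\IS$ proves that for all $s$,\\
(i) $K_s\subseteq K_{s+1}$ and $B_s\subseteq B_{s+1}$,\\
(ii) $K_s\neq\top$, and\\
(iii) $B_s\subseteq X$ for every finite $X\notin K_s$.\\
We write $\kappa(F)$ for $\exists s\,(F\subseteq K_s)$ and $\beta(x)$ for $\exists s\,(x\in B_s)$. The schedule is \emph{honest} if
$$\IS\vdash\forall F\,\Big(\kappa(F)\rightarrow\Box\big(\Con(T)\rightarrow\neg F^\beta\big)\Big).$$
\end{definition}

One should think of $K_s$ as the set of outcomes that have been excluded by stage $s$, and of $B_s$ as the set of numbers that have been enumerated by then.

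\begin{lemma}\label{inversion}
For every honest schedule there is a $\Sigma_1$ formula $\alpha$ such that $\IS$ proves\\
(i) $\Con(T)\rightarrow\forall x\,(\alpha(x)\leftrightarrow\beta(x))$ and\\
(ii) $\forall F\,\big(\Con(T+F^\alpha)\leftrightarrow(\Con(T)\wedge\neg\kappa(F))\big)$.
\end{lemma}

\begin{proof}
Call $s$ \emph{critical} if it codes a $T$-proof of $\neg F^\alpha$ for some $F\not\subseteq K_s$. In that case take the $F$ of least code, and let $X_s$ be the finite member of $F\setminus K_s$ of least code. These notions are primitive recursive in $s$ and the code of $\alpha$. By the fixed point lemma, there is a $\Sigma_1$ formula $\alpha(x)$ that is equivalent in $\IS$ to the statement that, for some $s$, either
\begin{itemize}
\item no $t\leq s$ is critical and $x\in B_s$, or
\item $s$ is the least critical number and $x\in X_s$.
\end{itemize}
Each of the following claims is proved in $\IS$, and is therefore also available under $\Box$.

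\begin{claim}\label{value}
If no number is critical, then $\alpha$ and $\beta$ define the same set. If $s$ is the least critical number, then $\alpha$ defines $X_s$.
\end{claim}

The first part is immediate. For the second, $X_s\notin K_s$, so $B_t\subseteq B_s\subseteq X_s$ for all $t<s$.

\begin{claim}\label{critical}
There is a critical number if and only if $T$ is inconsistent.
\end{claim}

Let $s$ be the least critical number, with associated set $F$. By $\Sigma_1$-completeness and Claim \ref{value}, $T$ proves that $\alpha$ defines $X_s$. Since $X_s\in F$, it proves $F^\alpha$ by \eqref{eval}. But $s$ is a proof of $\neg F^\alpha$. Conversely, if $T$ is inconsistent, then some $s$ is a proof of $\neg\top^\alpha$. This $s$ is critical because $K_s\neq\top$.

The two claims give (i).

\begin{claim}
If $\Con(T)$ and $\neg\kappa(F)$, then $\Con(T+F^\alpha)$.
\end{claim}

Indeed, any proof of $\neg F^\alpha$ would be critical.

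\begin{claim}
If $\kappa(F)$, then $\Box\neg F^\alpha$.
\end{claim}

Fix $s$ with $F\subseteq K_s$. We may assume that $T$ is consistent. Then no $t\leq s$ is critical, and $T$ proves this. We argue by cases inside $T$. If $\neg\Con(T)$, then there is a least critical number $t$, and $t>s$. So $\alpha$ defines $X_t$, which lies outside $K_t$ and hence outside $F$. Thus $\neg F^\alpha$. If $\Con(T)$, then $\neg F^\beta$ by honesty, and so $\neg F^\alpha$ by (i).

Since $\Con(T+F^\alpha)$ implies $\Con(T)$, the last two claims give (ii).
\end{proof}

For the formula $\alpha$ of the lemma, $\IS$ therefore proves, for all $F$ and $G$,
\begin{equation}\label{transfer}\tag{$\star$}
\big(\Diamond G^\alpha\rightarrow\Diamond F^\alpha\big)\ \leftrightarrow\ \big(\Con(T)\rightarrow(\kappa(F)\rightarrow\kappa(G))\big).
\end{equation}
To realize a pattern, it thus suffices to find an honest schedule for which $U$ proves the right implications between the sentences $\kappa(F)$.

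\section{Every prime pattern is realized}

In this section we prove Theorem \ref{sound}. We begin by describing the finite approximations to a pattern.

Let $S\subseteq\BB\times\BB$ be finite. A set $K\in\BB$ is \emph{$S$-closed} if $F\subseteq K$ implies $G\subseteq K$ for all $(F,G)\in S$. Let $\cl_S(F)$ be the least $S$-closed set that includes $F$. To compute it, start with $K=F$, and replace $K$ by $K\cup G'$ whenever $(F',G')\in S$ and $F'\subseteq K$. Each pair is needed at most once, so this operation is primitive recursive. It is monotone in both $S$ and $F$. For an arbitrary $R\subseteq\BB\times\BB$, put
$$F\preceq_R G\quad\text{if}\quad G\subseteq\cl_S(F)\text{ for some finite }S\subseteq R.$$

\begin{lemma}\label{generated}
The relation $\preceq_R$ is the least preorder that contains $R$ and satisfies (P1) and (P2). Every set that respects $R$ respects $\preceq_R$.
\end{lemma}

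\begin{proof}
Since each $\cl_S$ is a closure operator and depends monotonically on $S$, the relation $\preceq_R$ is a preorder with the stated properties. Let $\preceq$ be another one. We check that $F\preceq K$ holds throughout the computation of $\cl_S(F)$. If $F\preceq K$, $(F',G')\in S$, and $F'\subseteq K$, then $F\preceq K\preceq F'\preceq G'$. So $F\preceq K\cup G'$ by (P2). Hence $F\preceq\cl_S(F)$, and (P1) shows that $\preceq$ contains $\preceq_R$.

Similarly, if $P$ respects $R$ and is disjoint from $F$, then it is disjoint from $K$ throughout the computation.
\end{proof}

Our schedules must make sense at non-standard stages. For this reason we slow down the enumeration of the pattern.

\begin{lemma}\label{slow}
Let $\preceq$ be a pattern. Let $\mathcal G$ be a primitive recursive family of finite subsets of $\BB\times\BB$ with $\emptyset\in\mathcal G$. Suppose that each finite subset of $\preceq$ extends to a subset of $\preceq$ that belongs to $\mathcal G$. Then there is a primitive recursive sequence $(R_s)$ with union $\preceq$ such that $\IS$ proves that $R_s\subseteq R_{s+1}$ and $R_s\in\mathcal G$ for all $s$.
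\end{lemma}

\begin{proof}
Let $W_s$ be the finite part of $\preceq$ enumerated by stage $s$. Put $R_0=\emptyset$. Given $R_s$, let $r$ be the first enumerated pair in $W_s\setminus R_s$. Let $R_{s+1}$ be the $S\in\mathcal G$ of least code with $R_s\cup\{r\}\subseteq S\subseteq W_s$. If there is no such $r$ or no such $S$, put $R_{s+1}=R_s$. The two provable properties follow by induction. By the hypothesis on $\mathcal G$, no pair remains the first missing pair forever.
\end{proof}

Call a finite $S$ \emph{definite} if the complement of $\cl_S(\bot)$ has a least member under inclusion. If $\cl_S(\bot)\in\BB_m$, such a member is a subset of $m$. So definiteness is primitive recursive.

\begin{lemma}\label{construction}
Let $(R_s)$ be a primitive recursive sequence of finite sets that is, provably in $\IS$, increasing and definite at every stage. Write $\cl_s$ for $\cl_{R_s}$. There is a $\Sigma_1$ formula $\alpha$ such that $\IS+\Con(U)$ proves that, for all $F$ and $G$, the following are equivalent:\\
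(i) $G\subseteq\cl_s(F)$ for some $s$,\\
(ii) $\IS\vdash\Diamond G^\alpha\rightarrow\Diamond F^\alpha$,\\
(iii) $T\vdash\Diamond G^\alpha\rightarrow\Diamond F^\alpha$.
\end{lemma}

\begin{proof}
Let $Z_s:=\cl_s(\bot)$, and let $A_s$ be the least set outside $Z_s$. Both sequences are increasing. By the fixed point lemma, we may use the code of the formula $\kappa$ in defining a schedule.

Call $t$ a \emph{challenge} if it codes a $T$-proof of
$$\Con(T)\rightarrow(\kappa(F)\rightarrow\kappa(G))$$
for some $F$ and $G$ with $G\not\subseteq\cl_t(F)$. In that case let $(F_t,G_t)$ be the least such pair. Define
$$(K_s,B_s):=\begin{cases}(Z_s,A_s)&\text{if no $t\leq s$ is a challenge,}\\(\cl_t(F_t),A_t)&\text{if $t\leq s$ is the least challenge.}\end{cases}$$
This is a schedule, since $\cl_t(F_t)$ includes $Z_t$ and does not include $G_t$. We prove two claims in $\IS$.

\begin{claim}\label{challenge}
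If there is a challenge, then $\Box\neg\Con(T)$.
\end{claim}

Let $t$ be the least challenge. Then $T$ proves that it is the least challenge, and hence that $\kappa$ holds of exactly the subsets of $\cl_t(F_t)$ in $\BB$. So $T$ proves $\kappa(F_t)\wedge\neg\kappa(G_t)$. Together with the proof coded by $t$, this yields a proof of $\neg\Con(T)$.

\begin{claim}
If $\kappa(F)$, then $\Box(\Con(T)\rightarrow\neg F^\beta)$.
\end{claim}

Fix $s$ and $m$ with $F\subseteq K_s$ and $F\in\BB_m$. By Claim \ref{challenge}, we may assume that there is no challenge. Then $T$ proves that $F\subseteq Z_s$ and that no $t\leq s$ is a challenge. We argue inside $T$. For each $u\geq s$, the set $B_u$ is $A_v$ for some $v\geq s$, so $B_u\notin F$. By $\Sigma_1$-induction, there is a $u\geq s$ at which the size of $B_u\cap m$ is maximal. This $B_u$ agrees with $\beta$ below $m$. So $\neg F^\beta$ by \eqref{eval}.

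Thus the schedule is honest. Let $\alpha$ be given by Lemma \ref{inversion}. We now reason in $\IS+\Con(U)$. By Claim \ref{challenge}, there is no challenge.

Assume (i), with witness $s$. Then $\IS$ proves that $G\subseteq\cl_s(F)$ and that no $t\leq s$ is a challenge. It therefore proves that $K_u$ is $R_s$-closed for all $u\geq s$, and hence that $\kappa(F)\rightarrow\kappa(G)$. Now (ii) follows from \eqref{transfer}.

The implication from (ii) to (iii) holds because $T$ contains $\IS$. Finally, assume (iii). By \eqref{transfer}, some $t$ codes a $T$-proof of $\Con(T)\rightarrow(\kappa(F)\rightarrow\kappa(G))$. As $t$ is not a challenge, $G\subseteq\cl_t(F)$.
\end{proof}

The next proposition does not require $T$ to be $\Sigma_1$-sound.

\begin{proposition}\label{prime}
Every prime pattern $\preceq$ is realized over $T$ by a formula $\alpha$ such that $\IS\vdash\Diamond G^\alpha\rightarrow\Diamond F^\alpha$ whenever $F\preceq G$.
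\end{proposition}

\begin{proof}
Let $I:=\{F:\bot\preceq F\}$. By (P1)--(P3), this is a proper ideal of $\BB$. Let $A:=\{n:\neg p_n\in I\}$.

\begin{claim}\label{least}
No $Z\in I$ has $A$ as a member.
\end{claim}

Suppose that $A\in Z\in I\cap\BB_m$. Then
$$\bigcap_{n\in m\setminus A}\neg p_n\ \subseteq\ Z\cup\bigcup_{n\in m\cap A}\neg p_n.$$
The right side belongs to $I$, and hence so does the left. This contradicts (P3) if $m\setminus A$ is empty, and (P4) otherwise.

\begin{claim}
Each finite subset of $\preceq$ extends to a definite one.
\end{claim}

Choose $m$ such that the given subset lies in $\BB_m\times\BB_m$. Obtain $S$ by adding the pairs $(\bot,\neg p_n)$ for $n\in A\cap m$. Then $Z:=\cl_S(\bot)$ belongs to $\BB_m$, and it belongs to $I$ by Lemma \ref{generated}. By Claim \ref{least}, $A\cap m\notin Z$. Every set outside $Z$ includes $A\cap m$, by the choice of the added pairs.

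The empty set is definite, so Lemma \ref{slow} applies to the family of definite sets. Apply Lemma \ref{construction} to the resulting sequence. Since $\Con(U)$ is true, its three conditions are equivalent. By Lemma \ref{generated}, the first of them says that $F\preceq G$.
\end{proof}

\begin{lemma}\label{necessary}
For every $\Sigma_1$ formula $\alpha$, the relation $\leq_\alpha$ is a pattern.
\end{lemma}

\begin{proof}
It is clearly a c.e.\ preorder. If $G\subseteq F$, then $T\vdash G^\alpha\rightarrow F^\alpha$, which gives (P1). Condition (P2) holds because $\Diamond$ provably distributes over disjunction. Finally, $\bot\leq_\alpha F$ if and only if $T\vdash\Box\neg F^\alpha$. So (P3) says that $U$ is consistent.
\end{proof}

\begin{theorem}[Restatement of Theorem \ref{sound}]
Suppose that $T$ is $\Sigma_1$-sound. A preorder on $\BB$ is realized over $T$ if and only if it is a prime pattern.
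\end{theorem}

\begin{proof}
By Proposition \ref{prime} and Lemma \ref{necessary}, it remains to check (P4) for $\leq_\alpha$. Suppose that $T\vdash\Box(\alpha(n_1)\vee\dots\vee\alpha(n_k))$. Two applications of $\Sigma_1$-soundness show that some $\alpha(n_i)$ is true. Then $T\vdash\Box\alpha(n_i)$, that is, $\bot\leq_\alpha\neg p_{n_i}$.
\end{proof}

\section{Every c.e.\ preorder occurs}

In this section we return to single membership assertions. We need to know that a preorder on the generators $p_n$ does not collapse when it is extended to a pattern.

\begin{lemma}\label{extension}
Let $\sqsubseteq$ and $\tle$ be c.e.\ preorders on $\omega$, the first contained in the second. Let $A$ be either empty or the set of all $\sqsubseteq$-least elements. There is a prime pattern $\preceq$ such that, for all $n$ and $m$,\\
(i) $\bot\preceq\neg p_n$ if and only if $n\in A$,\\
(ii) $\bot\preceq p_m\setminus p_n$ if and only if $n\sqsubseteq m$, and\\
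(iii) $p_n\preceq p_m$ if and only if $n\tle m$.
\end{lemma}

\begin{proof}
The set $A$ is c.e., since $A=\{n:n\sqsubseteq a\}$ for any $a\in A$. Let $R$ consist of the pairs
$$(\bot,\neg p_n)\text{ for }n\in A,\qquad(\bot,p_m\setminus p_n)\text{ for }n\sqsubseteq m,\qquad(p_n,p_m)\text{ for }n\tle m.$$
Let $\preceq$ be $\preceq_R$. It is a c.e.\ preorder that satisfies (P1), (P2), and the right-to-left directions of (i)--(iii).

Put $D_k:=\{j:j\sqsubseteq k\}$ and $P:=\{A\}\cup\{D_k:k\in\omega\}$. Every member of $P$ includes $A$ and is downward closed under $\sqsubseteq$. So $P$ respects the pairs of the first two kinds. It respects those of the third kind because it meets every $p_n$. By Lemma \ref{generated}, $\bot\preceq F$ implies $P\cap F=\emptyset$. Since $A\in P$, we obtain (P3), (P4), and (i). Since $D_m\in P$, we obtain (ii).

For (iii), fix $n$, and let $Q$ consist of those $D_k$ for which $n\tle k$ fails. As a subset of $P$, it respects the pairs of the first two kinds. Suppose that $i\tle j$ and that $Q$ meets $p_j$, say in $D_k$. Then $i\tle j\tle k$, so $n\tle i$ fails. Hence $D_i\in Q\cap p_i$. Thus $Q$ respects $R$, and so it respects $\preceq$. Now $Q$ is disjoint from $p_n$. If $p_n\preceq p_m$, it follows that $D_m\notin Q$, that is, $n\tle m$.
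\end{proof}

\begin{proof}[Proof of Theorem \ref{preorders}]
Apply Lemma \ref{extension} with $A=\emptyset$ and with equality as $\sqsubseteq$. Then apply Proposition \ref{prime}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{triples}]
Assume (i). Provable implication gives relative consistency, so $\sqsubseteq$ is contained in $\tle$. If $a\in A$, then $T\vdash\alpha(a)$, so $a$ is $\sqsubseteq$-least. Any other least element $n$ satisfies $n\sqsubseteq a$. So $T\vdash\alpha(n)$, and $n\in A$ by $\Sigma_1$-soundness.

Assume (ii), and let $\alpha$ realize the pattern of Lemma \ref{extension}. By $\Sigma_1$-soundness, $\bot\leq_\alpha F$ if and only if $T\vdash\neg F^\alpha$. Likewise, $T\vdash\alpha(n)$ if and only if $\alpha(n)$ is true. So the three clauses of the lemma give (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{formal}]
Let $R_s$ consist of the pairs $(p_n,p_m)$ such that $n,m\leq s$ and $\rho(n,m)$ has a witness at most $s$. Provably in $\IS$, this sequence is increasing and $\cl_s(\bot)=\bot$. So each $R_s$ is definite. Let $\alpha$ be given by Lemma \ref{construction}.

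We reason in $\IS$, assuming that $\rho$ defines a preorder other than $\omega\times\omega$. For finite $M$, we have $p_k\subseteq\bigcup_{j\in M}p_j$ only if $k\in M$, as the point $\{k\}$ shows. Hence $p_m\subseteq\cl_s(p_n)$ if and only if a path in $R_s$, possibly of length zero, leads from $p_n$ to $p_m$. By $\Sigma_1$-induction along the path, this holds for some $s$ if and only if $\rho(n,m)$. So if $\Con(U)$ holds, Lemma \ref{construction} gives the displayed equivalence.

If $\Con(U)$ fails, then $T$ proves $\neg\Con(T)$. It then proves $\Diamond\alpha(m)\rightarrow\Diamond\alpha(n)$ for all $n$ and $m$. Since $\rho$ fails of some pair, so does the displayed equivalence.
\end{proof}

\section{Over unsound theories only the height matters}

In this section we prove Theorem \ref{unsound}. We first show that the height of $T$ bounds the depth of every realized pattern from below.

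\begin{lemma}\label{lower}
For every $\Sigma_1$ formula $\alpha$, the depth of $\leq_\alpha$ is at least $h(T)$.
\end{lemma}

\begin{proof}
For a model $M$ of $U$, the set $\{F\in\BB:M\models\Box\neg F^\alpha\}$ is a proper ideal. Let $P(M)$ be the complement of its union. By compactness of $\mathcal P(\omega)$, the set $P(M)$ is non-empty, and it is disjoint from $F$ exactly when $M\models\Box\neg F^\alpha$. Since $M\models T$, it follows that $P(M)$ respects $\leq_\alpha$.

\begin{claim}
If $k\geq1$ and $M\models T+\Diamond^{k+1}\top$, then there is an $N\models T+\Diamond^k\top$ such that $P(M)\rightsquigarrow P(N)$.
\end{claim}

Let $\Gamma$ be the set of standard sentences $\varphi$ with $M\models\Box\varphi$. It is deductively closed, includes $T$, and does not contain $\neg\Diamond^k\top$. Let $N$ be a model of $\Gamma+\Diamond^k\top$. If $M\models\Box\neg F^\alpha$, then both $\neg F^\alpha$ and $\Box\neg F^\alpha$ belong to $\Gamma$. Hence $X:=\{n\in\omega:N\models\alpha(n)\}$ belongs to $P(M)$, and $P(N)\subseteq P(M)$. For $n\in X$, formalized $\Sigma_1$-completeness gives $N\models\Box\alpha(n)$. So every member of $P(N)$ includes $X$.

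By repeated use of the claim, a model of $T+\Diamond^k\top$ yields a chain of length $k$.
\end{proof}

For the converse we need finite versions of the chains in Definition \ref{depth}.

\begin{definition}
Let $S\subseteq\BB\times\BB$ be finite, and let $m$ be least with $S\subseteq\BB_m\times\BB_m$. A \emph{rung} for $S$ is a pair $(L,X)$ such that $L\in\BB_m$ is $S$-closed, $L\neq\top$, $X\subseteq m$, and every set outside $L$ includes $X$.

For finite $h$, an \emph{$h$-ladder} for $S$ is a sequence of rungs $(L_1,X_1),\dots,(L_h,X_h)$ such that $L_j\subseteq L_{j+1}$ and $X_{j+1}\notin L_j$ for all $j<h$. An \emph{$\infty$-ladder} is a single rung $(L_1,X_1)$ with $X_1\notin L_1$.
\end{definition}

In a ladder we have $X_j\subseteq X_{j+1}$, since $X_{j+1}$ lies outside $L_j$. For fixed $h$, the existence of an $h$-ladder is a primitive recursive property of $S$.

\begin{lemma}\label{ladders}
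If a pattern has depth at least $h$, where $1\leq h\leq\infty$, then each of its finite subsets has an $h$-ladder.
\end{lemma}

\begin{proof}
Let $S$ be a finite subset, with $m$ as in the definition. Let $P_1\rightsquigarrow\dots\rightsquigarrow P_k$ be a chain of non-empty sets that respect the pattern. Let $L_j$ be the largest element of $\BB_m$ that is disjoint from $P_j$. These sets are increasing, $S$-closed, and different from $\top$.

Put $X_1:=\emptyset$. For $j<k$, choose a member of $P_j$ that is included in every member of $P_{j+1}$, and let $X_{j+1}$ be its intersection with $m$. Then $X_{j+1}\notin L_j$. Every set outside $L_{j+1}$ agrees below $m$ with a member of $P_{j+1}$, so it includes $X_{j+1}$. We have thus obtained a $k$-ladder.

If $h$ is finite, take $k=h$. If $h=\infty$, take $k>2^m$. Then $L_j=L_{j+1}$ for some $j$, and $(L_{j+1},X_{j+1})$ is an $\infty$-ladder.
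\end{proof}

\begin{theorem}[Restatement of Theorem \ref{unsound}]
Suppose that $T$ is not $\Sigma_1$-sound. A preorder on $\BB$ is realized over $T$ if and only if it is a pattern of depth at least $h(T)$.
\end{theorem}

\begin{proof}
Lemmas \ref{necessary} and \ref{lower} give one direction. For the other, let $h:=h(T)$, and let $\preceq$ be a pattern of depth at least $h$. By Lemmas \ref{slow} and \ref{ladders}, there is a primitive recursive sequence $(R_s)$ with union $\preceq$ such that $\IS$ proves that it is increasing and that each $R_s$ has an $h$-ladder. Write $\cl_s$ for $\cl_{R_s}$.

If $h$ is finite, put $\sigma_j:=\Box^{h+2-j}\bot$ for $1\leq j\leq h+1$. Thus $\sigma_j$ is $\Box\sigma_{j+1}$ for $j\leq h$, and $\sigma_{h+1}$ expresses $\neg\Con(T)$. By the definition of height, $T$ proves $\sigma_1$ but not $\sigma_2$. So $\sigma_1$ is false. If $h=\infty$, let $\sigma_1$ be any false $\Sigma_1$ sentence that $T$ proves.

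We define a schedule by the fixed point lemma. Challenges and the pairs $(F_t,G_t)$ are defined as in the proof of Lemma \ref{construction}. An \emph{event} is a number that is either a challenge or a witness for $\sigma_1$. If no $t\leq s$ is an event, put $(K_s,B_s):=(\bot,\emptyset)$. Otherwise let $t$ be the least event.
\begin{itemize}
\item If $t$ is a challenge, put $(K_s,B_s):=(\cl_t(F_t),\emptyset)$.
\item If not, take the $h$-ladder for $R_t$ of least code. Let $j(s)$ be the largest index $j$ of a rung such that $\sigma_j$ has a witness at most $s$. Put $(K_s,B_s):=(L_{j(s)},X_{j(s)})$.
\end{itemize}
The function $j(s)$ is non-decreasing, so this is a schedule.

\begin{claim}\label{event}
$\IS$ proves that if the least event is a challenge, then $\Box\neg\Con(T)$.
\end{claim}

The proof is the same as that of Claim \ref{challenge}.

\begin{claim}
The schedule is honest.
\end{claim}

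We reason in $\IS$. Suppose that $F\subseteq K_s$. If no $t\leq s$ is an event, then $F=\bot$ and there is nothing to prove. By Claim \ref{event}, we may assume that the least event $t\leq s$ is not a challenge. Then $T$ proves this fact about $t$ and identifies the chosen ladder.

If $h=\infty$, then $T$ proves that $\beta$ defines $X_1$. Since $F\subseteq L_1$ and $X_1\notin L_1$, it proves $\neg F^\beta$.

Suppose that $h$ is finite, and let $j:=j(s)$. The sentence $\sigma_j$ holds, which means that $\Box\sigma_{j+1}$. If $j=h$, this gives $\Box\neg\Con(T)$, which suffices. If $j<h$, then $T$ proves that $j(u)>j$ for all large $u$. So it proves that $\beta$ defines one of the sets $X_i$ with $j<i\leq h$. Each of these lies outside $L_{i-1}$, and $F\subseteq L_j\subseteq L_{i-1}$. Hence $T$ proves $\neg F^\beta$.

\begin{claim}
$F\preceq G$ if and only if $U\vdash\kappa(F)\rightarrow\kappa(G)$.
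\end{claim}

Since $\sigma_1$ is false and $U$ is consistent, Claim \ref{event} shows that there are in fact no events. In particular, there are no challenges. So if $U\vdash\kappa(F)\rightarrow\kappa(G)$, then $G\subseteq\cl_t(F)$ for some $t$, and $F\preceq G$ by Lemma \ref{generated}.

Conversely, let $(F,G)\in R_s$. The theory $T$ proves that no $t\leq s$ is an event. Since it also proves $\sigma_1$, it proves that there is a least event $t>s$. Provably, $K_u$ is $R_t$-closed for all $u\geq t$. Hence $T\vdash\kappa(F)\rightarrow\kappa(G)$.

By the last two claims and \eqref{transfer}, the formula given by Lemma \ref{inversion} realizes $\preceq$.
\end{proof}

\begin{corollary}[Restatement of Corollary \ref{invariant}]
Two base theories realize the same preorders on $\BB$ if and only if either both are $\Sigma_1$-sound, or neither is and they have the same height.
\end{corollary}

\begin{proof}
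By Theorems \ref{sound} and \ref{unsound}, it suffices to find a non-prime pattern of infinite depth and a pattern of each finite depth $k\geq1$. We use Lemma \ref{generated} throughout. In particular, $\preceq_R$ satisfies (P3) as soon as some non-empty set respects $R$.

For the first example, let $R:=\{(\bot,\neg p_0\cap\neg p_1)\}$. The set $p_0\cup p_1$ respects $R$ and meets both $\neg p_0$ and $\neg p_1$. So $\preceq_R$ is not prime. The set $p_0$ also respects $R$, and $p_0\rightsquigarrow p_0$. So the depth is infinite.

For the second, put $a_j:=p_{2j}$, $b_j:=p_{2j+1}$, and $C_j:=a_j\cup b_j$ for $1\leq j\leq k$. Put $C_{k+1}:=\bot$. Let $R$ consist of $(\bot,\neg C_1)$ and the pairs $(\neg a_j,\neg C_{j+1})$ and $(\neg b_j,\neg C_{j+1})$ for $1\leq j\leq k$. Thus $P$ respects $R$ exactly when $P\subseteq C_1$ and, for each $j\leq k$,
$$P\subseteq a_j\text{ or }P\subseteq b_j\quad\text{implies}\quad P\subseteq C_{j+1}.$$
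The sets $a_1\cap\dots\cap a_{j-1}\cap C_j$, for $1\leq j\leq k$, respect $R$. They form a chain of length $k$, whose $j$th link is witnessed by $\{2,4,\dots,2j\}$.

On the other hand, let $P_1\rightsquigarrow P_2\rightsquigarrow\cdots$ be any chain of sets that respect $R$. If $j\leq k$ and $P_j\subseteq C_j$, then the witness for $P_j\rightsquigarrow P_{j+1}$ contains $2j$ or $2j+1$. So $P_{j+1}$ is included in $a_j$ or in $b_j$, and hence in $C_{j+1}$. By induction, $P_{k+1}$ would be empty. So the depth is exactly $k$.
\end{proof}

Our patterns record only one application of the consistency operator. A description of all its iterates would amount to a version of Shavrukov's theorem with $\Sigma_1$ generators.

\begin{question}
Which sets of modal formulas in the variables $p_0,p_1,\dots$ have the form $\{\varphi:T\vdash\varphi^\alpha\}$ for a $\Sigma_1$ formula $\alpha$?
\end{question}

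\end{document}
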